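\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Jin}{J^{\mathrm{in}}}
\newcommand{\Jout}{J^{\mathrm{out}}}

\begin{document}

\title{Exact long-time fixed point and time reparametrization symmetry in spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time limit of the multi-time generating functional
per spin for two families of spin glasses with Langevin dynamics:
finite-range soft-spin models in any dimension, averaged over the
disorder, and the spherical Sherrington-Kirkpatrick model, sample by
sample. At every positive temperature and for every initial condition,
the limit is the generating functional of independent equilibrium
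replicas, one for each observation time. We prove this with error bounds
that are uniform in the system size and in the sources. It follows that
the limit is invariant under time reparametrizations and, in the
finite-range models, under reparametrizations that vary slowly in space.
At constant field it is also invariant under permutations of the
observation times, so reparametrized histories are not the only soft ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A glass relaxes so slowly that its correlations and responses keep
depending on its age. Dynamical mean field theory describes this behavior
in spin glasses~\cite{SZ,CK}. Its slow equations have an unusual property:
they keep their form when the time $t$ is replaced by an increasing
function $s(t)$.

Glassy relaxation is also spatially heterogeneous~\cite{Ediger}, and it has
been proposed that the heterogeneities are Goldstone modes of this
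symmetry~\cite{CKCC,CCCIK}. The proposal needs the symmetry to hold for the
generating functional, which includes fluctuations.
Castillo~\cite{Castillo} studied soft spins with Gaussian two-spin
couplings by a Renormalization Group (RG) in time, and obtained an
invariant fixed point. Mavimbela and Castillo~\cite{MC} extended the
calculation to $p$-spin interactions, and found that other choices of
scaling exponents give fixed points that are not invariant. These
calculations are formal: the exponents are chosen, and the distance from
the true functional to the fixed point is not estimated. For the large-$N$
$O(N)$ model, a close relative of the spherical Sherrington-Kirkpatrick
(SK) model, the slow equations were found to have only scale
invariance~\cite{CCY}. A recent account regards an analytical proof of the
symmetry in finite dimensions as a distant goal~\cite{GBKW}.

A separate line of work relates slow dynamics to the statics of coupled
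replicas~\cite{FP,FMPP,FPRR}. Closest to our subject,
Ref.~\cite{LRU} finds that in the spherical two-spin model with weak
noise, the rate function of a single overlap approaches the Franz-Parisi
potential at long times.

Here we compute the fixed point and prove convergence to it. Let $Z_J$ be
the generating functional for $n$ observation times separated by at least
$\tau$. Let $Z_J^*$ be the same functional with the $n$ observed
configurations replaced by independent equilibrium samples. For $N$ spins
we show that
\begin{align*}
\tfrac1N\big|\ln\overline{Z_J}-\ln\overline{Z_J^*}\big|&\le C(\ln\tau)^{-\gamma}
&&\text{(finite range, with an explicit $\gamma>0$)},\\
\tfrac1N\big|\ln Z_J-\ln Z_J^*\big|&\le C\tau^{-1/20}
&&\text{(spherical SK)}.
\end{align*}
The constants do not depend on $N$, so the bounds hold when $N\to\infty$
is taken first, even if the system never equilibrates. Since $Z_J^*$
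contains no times, the symmetry follows.

Both proofs find a modification of the model that costs $o(N)$ and makes
the dynamics mix rapidly. On the lattice we weaken a small fraction of the
bonds. This is an atypical event that the disorder average already
contains, in the spirit of rare-region arguments~\cite{RSP}. On the sphere
we flatten the edge of the spectrum of the couplings, which amounts to a
slightly atypical noise. Hypercontractivity and its reverse form then
bound the transition probabilities from both sides. The bound from above
is a quantitative form of the familiar absence of extensive metastability
in finite dimensions~\cite{Holley,FMPP}. The bound from below is the main
new step.

In Sec.~\ref{sec:model} we define the models. In Sec.~\ref{sec:Z} we
introduce the two functionals and reduce their comparison to a logarithmic
Sobolev inequality. In Sec.~\ref{sec:fp} we prove convergence to the fixed
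point, and in Sec.~\ref{sec:rpg} we deduce the global and local
symmetries. Sec.~\ref{sec:cons} discusses physical consequences, and
Sec.~\ref{sec:summary} summarizes the results and their limits.

\section{Model}
\label{sec:model}

The {\em lattice model} has $N=L^d$ real spins on $\{1,\dots,L\}^d$, with
\begin{equation}
H=\frac12\sum_{r,r'}J_{rr'}\phi_r\phi_{r'}+\sum_rW(\phi_r)-\sum_rh_r(t)\phi_r .
\label{eq:H}
\end{equation}
Here $W$ is an even polynomial of degree $2p\ge4$ with positive leading
coefficient. The matrix $J$ is symmetric, and $J_{rr'}=0$ unless
$0<|r-r'|_\infty\le R$. The couplings on different bonds are independent.
For some $c_0>0$ and $b$ they satisfy
\begin{equation}
\overline{e^{c_0|J_{rr'}|^b}}\le2,\qquad
\mathrm{Prob}(|J_{rr'}|\le\eta)\ge c_0\eta\quad(0<\eta\le1),\qquad
\frac1p+\frac1b<1,
\label{eq:disorder}
\end{equation}
where the bar is the disorder average. This includes the Edwards-Anderson
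model with Gaussian couplings ($b=2$) and $p\ge3$, and the quartic model
with Gaussian couplings truncated at any level. The quartic model with
untruncated Gaussian couplings is a borderline case, treated after
Theorem~\ref{thm:lattice}.

The {\em spherical model} has $W=0$, the constraint $|\phi|^2=N$, and a
symmetric matrix $J$ of any range with $\|J\|\le B$. In the SK case the
couplings are independent centered Gaussians of variance $1/N$.

The spins obey
\begin{equation}
\partial_t\phi=-\nabla H+\xi,\qquad
\langle\xi_r(t)\xi_{r'}(t')\rangle=2T\delta_{rr'}\delta(t-t'),\qquad T=1/\beta>0 .
\end{equation}
The generator is $T\Delta-\nabla H\cdot\nabla$, with intrinsic derivatives
on the sphere. The initial condition is arbitrary, and
$\langle\cdots\rangle$ averages over it and over the noise. The letters
$C,c$ denote positive constants that depend only on $d,R,W,T,b,c_0$ and on
the numbers $n$ and $B$ below.

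\section{Generating functional}
\label{sec:Z}

\subsection{Definitions and size estimates}

For times $0=t_0<t_1<\dots<t_n$ we define
\begin{equation}
Z_J=\big\langle e^{F(\phi(t_1),\dots,\phi(t_n))}\big\rangle,\qquad
|F(\phi^1,\dots,\phi^n)|\le B\sum_{i,r}\big[1+(\phi^i_r)^2\big],
\label{eq:Z}
\end{equation}
where $F$ is any measurable function that obeys this bound and does not
depend on $J$. The choice $F=\sum_i\ell^i\cdot\phi^i$ gives the
Martin-Siggia-Rose functional with sources
$\ell(t)=\sum_i\ell^i\delta(t-t_i)$ and $h(t)$. Sources coupled to
overlaps are allowed as well. We call the protocol {\em $\tau$-slow} if
$t_i-t_{i-1}\ge\tau$, if $|h_r(t)|\le B$ at all times, and if $h_r$ has
Lipschitz constant at most $B/\tau$ on each interval $[t_i-\tau,t_i]$.

Let $\pi=e^{-\beta H}/Q_J(h)$ be the Gibbs measure in a constant field
$h$, and let $\pi_i$ be the one in the field $h(t_i)$. The static
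functional is
\begin{equation}
Z_J^*=\int e^{F(\phi^1,\dots,\phi^n)}\prod_{i=1}^n\pi_i(d\phi^i).
\label{eq:Zstar}
\end{equation}
For linear sources it equals
$\prod_iQ_J(h(t_i)+T\ell^i)/Q_J(h(t_i))$. For $0<m\le1$ we set
\begin{equation}
G_m=\frac1{mN}\ln\overline{Z_J^m},\qquad
G_m^*=\frac1{mN}\ln\overline{(Z_J^*)^m}.
\end{equation}
The disorder average studied in Ref.~\cite{Castillo} corresponds to $m=1$.
Smaller values of $m$ give less weight to atypical samples.

On the lattice let
\[
a=\frac p{p-1},\qquad j_r=\sum_{r'}|J_{rr'}|,\qquad
\cN=N+\sum_rj_r^a,\qquad \Phi=\sum_r\phi_r^{2p}.
\]
On the sphere let $\cN=N$. From $|\phi\cdot J\phi|\le\sum_rj_r\phi_r^2$
and Young's inequality $j\phi^2\le\epsilon\phi^{2p}+C_\epsilon j^a$, the
lattice model satisfies
\begin{equation}
c\Phi-C\cN\le H\le C\Phi+C\cN,\qquad \phi\cdot\nabla H\ge c\Phi-C\cN .
\label{eq:size}
\end{equation}
Hence $|\ln Q_J|\le C\cN$ and $\ln\pi(e^{c\Phi})\le C\cN$. In both models
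$|\ln Z_J^*[sF]|\le C\cN$ for $|s|\le3$. In estimates of this type the
lower bound follows from the upper one, because $Z[F]Z[-F]\ge1$.

Write $\cD(\nu|\pi)$ for the relative entropy. The entropy inequality
$\nu(f)\le\cD(\nu|\pi)+\ln\pi(e^f)$ gives
\begin{equation}
\nu(\Phi)\le C\,[\cD(\nu|\pi)+\cN].
\label{eq:moment}
\end{equation}
For a symmetric matrix $\delta J$, put $w_r=\sum_{r'}|\delta J_{rr'}|$ and
$\omega(\delta J)=(N^{-1}\sum_rw_r^a)^{1/a}$. Then
\begin{equation}
|\phi\cdot\delta J\phi'|\le\tfrac12\sum_rw_r(\phi_r^2+\phi_r'^2),\qquad
\nu\Big(\sum_rw_r\phi_r^2\Big)\le\omega(\delta J)\,[N+\nu(\Phi)],
\label{eq:holder}
\end{equation}
the second by H\"older's inequality.

If $\cN\le CN$ for both $J$ and $J+\delta J$, then
\begin{equation}
|\ln Z_{J+\delta J}^*-\ln Z_J^*|\le CN\omega(\delta J).
\label{eq:stable}
\end{equation}
To see this, differentiate along the segment joining the two matrices. The
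derivative is a difference of means of
$\frac\beta2\sum_i\phi^i\cdot\delta J\phi^i$, taken in $\prod_i\pi_i$ and
in the same measure tilted by $e^F$. The tilted measure has relative
entropy at most $\ln Z^*[2F]-2\ln Z^*[F]\le CN$, so
Eqs.~(\ref{eq:moment}) and (\ref{eq:holder}) apply.

\subsection{Transition probabilities}

In a constant field, let $P_t$ be the semigroup of the dynamics. Let
$k_t(x,y)$ be its transition density with respect to $\pi$, which is
symmetric. We say that $\pi$ satisfies $\LS(A,D)$ if, for all $f$,
\begin{equation}
\Ent_\pi(f^2)\equiv\pi\Big(f^2\ln\frac{f^2}{\pi(f^2)}\Big)
\le A\,\pi(|\nabla f|^2)+D\,\pi(f^2).
\end{equation}
We use the following standard facts about diffusions~\cite{BGL}, with norms
taken in $\pi$.
\begin{enumerate}
\item[(i)] $\LS(A,D)$ implies
$\|P_tf\|_{q'}\le e^{D(1/q-1/q')}\|f\|_q$ whenever $1<q<q'$ and
$e^{4Tt/A}\ge(q'-1)/(q-1)$~\cite{Gross}.
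\item[(ii)] $\LS(A,0)$ implies $\|P_tf\|_{q'}\ge\|f\|_q$ for $f>0$,
whenever $q'<q<1$ and $e^{4Tt/A}\ge(1-q')/(1-q)$~\cite{Borell}.
\item[(iii)] If the Hessian of $-\ln\pi$ is at least $\rho>0$, then
$\LS(2/\rho,0)$ holds (Bakry-\'Emery). Multiplying the density by $e^U$
multiplies $A$ by at most $e^{\sup U-\inf U}$ (Holley-Stroock). The
inequality $\LS(A,0)$ passes to product measures with the same $A$.
\end{enumerate}

\begin{lemma}
\label{lem:ultra}
In both models, $k_t(x,y)\le e^{C\cN}$ for all $t\ge1$ and all $x,y$.
\end{lemma}

{\em Proof.} By symmetry and the Markov property it is enough to show that
$\|P_{1/2}\|_{2\to\infty}\le e^{C\cN}$.

On the lattice we follow the method of Davies and Simon~\cite{DS}. For
$\int\psi^2=1$, the Euclidean logarithmic Sobolev inequality gives
$\int\psi^2\ln\psi^2\le\epsilon\int|\nabla\psi|^2+\frac N2\ln(1/\epsilon)$.
Substituting $\psi=f\sqrt\pi$, we obtain $\LS(\epsilon,D)$ with
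\[
D=\frac N2\ln\frac1\epsilon+\sup_\phi\Big[\beta H+\ln Q_J
-\frac{\epsilon\beta^2}4|\nabla H|^2+\frac{\epsilon\beta}2\Delta H\Big].
\]
Let $\epsilon\le1$. We use Eq.~(\ref{eq:size}), the bound
$\beta\Delta H\le\Phi+CN$, and
$\epsilon|\nabla H|^2\ge2K\phi\cdot\nabla H-K^2|\phi|^2/\epsilon$ with a
large constant $K$. Young's inequality gives
$\beta^2K^2|\phi|^2/\epsilon\le\Phi+CN\epsilon^{-a}$. Since $a\le2$, we
find $D\le C\cN\epsilon^{-2}$.

Now apply (i) from $q=2^k$ to $q'=2^{k+1}$ with $\epsilon=c2^{-k/4}$, for
$k=1,2,\dots$. The times add up to at most $1/2$, and the exponents add up
to at most $C\cN\sum_k2^{-k/2}$.

On the sphere the intrinsic Hessian of $H$ is bounded and the Ricci
curvature is nonnegative. Wang's Harnack inequality~\cite{Wang} then gives
$(P_{1/2}f(x))^2\le e^{C\,\mathrm{dist}(x,y)^2}P_{1/2}f^2(y)$. We
integrate over $y$ and use $\mathrm{dist}^2\le CN$. \hfill$\square$

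\begin{lemma}
\label{lem:kernel}
Suppose that $\LS(A,D)$ holds and that $\theta=e^{-2T(u-2)/A}\le1/2$. Then
$\ln k_u\le D+C\theta\cN$ everywhere. If $D=0$, then also
$\ln k_u\ge-C\theta\cN$ everywhere.
\end{lemma}

{\em Proof.} Write $k_u(x,y)=\pi(fP_{u-2}g)$ with $f=k_1(x,\cdot)$ and
$g=k_1(y,\cdot)$. Both functions have mean one and are at most $e^{C\cN}$.
Therefore $\|f\|_{1+\theta}\le e^{C\theta\cN}$ and
$\|f\|_{1-\theta}\ge e^{-C\theta\cN}$, and likewise for $g$. H\"older's
inequality and (i) give
\[
k_u\le\|f\|_{1+\theta}\|P_{u-2}g\|_{1+1/\theta}
\le e^D\|f\|_{1+\theta}\|g\|_{1+\theta}.
\]
For $D=0$, the reverse H\"older inequality and (ii) give
\[
k_u\ge\|f\|_{1-\theta}\|P_{u-2}g\|_{1-1/\theta}
\ge\|f\|_{1-\theta}\|g\|_{1-\theta}.\qquad\square
\]

\subsection{From transition probabilities to the functional}

Let $u=\sqrt\tau$, with $\tau\ge C$. We modify the dynamics only in the
windows $[t_i-u,t_i]$. There we freeze the field at $h(t_i)$. On the
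sphere we also allow $J$ to be replaced by a matrix $J'$ with
$\|J'\|\le C$. Primes refer to the modified dynamics and to its Gibbs
measures.

Given the history up to time $t_i-u$, the configuration $\phi(t_i)$ has
density $k'_u$ with respect to $\pi_i'$. Hence
\begin{equation}
n\inf\ln k'_u\le\ln Z'-\ln Z'^*\le n\sup\ln k'_u ,
\label{eq:sandwich}
\end{equation}
where the extrema run over the windows and over all pairs of
configurations.

\begin{lemma}
\label{lem:girsanov}
If the two drifts differ by at most $\eta\sqrt N$ in Euclidean norm, and
$\epsilon=\eta\sqrt u\le1/2$, then $|\ln Z_J-\ln Z'|\le C\epsilon\cN$.
\end{lemma}

{\em Proof.} The function $\psi(s)=\ln Z'[sF]$ is convex. By
Lemma~\ref{lem:ultra} and Eq.~(\ref{eq:sandwich}), $|\psi|\le C\cN$ on
$[-3,3]$. So $\psi$ has Lipschitz constant $C\cN$ on $[0,2]$. By
Girsanov's formula, the density of either path law with respect to the
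other has $q$-th moment at most $\exp(Cq^2N\epsilon^2)$. H\"older's
inequality with $q=1/\epsilon$ gives
\[
\ln Z_J\le(1-\epsilon)\,\psi\Big(\frac1{1-\epsilon}\Big)+CN\epsilon,\qquad
\psi(1-\epsilon)\le(1-\epsilon)\ln Z_J+CN\epsilon ,
\]
and the claim follows. \hfill$\square$

Freezing the field corresponds to $\eta\le B\tau^{-1/2}$, so it changes
$\ln Z_J$ by at most $C\cN\tau^{-1/4}$. In particular
$|\ln Z_J|\le C\cN$ for every sample.

\section{Long-time fixed point}
\label{sec:fp}

\subsection{Blocks}

We begin with the lattice model. Equation~(\ref{eq:disorder}) says that
$a<b$, so we may define
\[
\sigma=\frac1a-\frac1b\in(0,1).
\]
Let $\cG$ be the set of samples with $\sum_rj_r^b\le B_1N$. On $\cG$ we
have $\cN\le CN$.

Since $\overline{\exp(c\sum_rj_r^b)}\le e^{CN}$ and $a<b$, the complement
of $\cG$ contributes at most $e^{CN-cB_1N}$ to $\overline{Z_J^m}$. On the
other hand $\overline{Z_J^m}\ge e^{-CN}$, by Jensen's inequality. We fix
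$B_1$ so large that $\cG$ carries at least half of $\overline{Z_J^m}$, and
likewise of $\overline{(Z_J^*)^m}$.

Divide the lattice into cubes of side $\lambda$, truncated at its
boundary, and set $M=\lambda^{1/b}$. Let $X(J)$ consist of the {\em wall
sites}, which lie within distance $R$ of another cube, together with the
sites where $j_r>M$. On $\cG$ we have $|X(J)|\le CN/\lambda$.

For any set $X$ that contains the wall sites, call a bond {\em cut} if it
has an end in $X$. Write $J=\Jin+\Jout$, where $\Jout$ contains the cut
bonds. The {\em blocks} are the single sites of $X$ and the remainders of
the cubes. Thus $\Jin$ acts within blocks and $\Jout$ acts between them.
For $J\in\cG$ and $X=X(J)$, H\"older's inequality gives
\begin{equation}
\omega(\Jout)^a\le\frac CN\sum_{r\in X}j_r^a
\le C\Big(\frac{|X|}N\Big)^{1-a/b},\qquad\text{so}\qquad
\omega(\Jout)\le C\lambda^{-\sigma}.
\label{eq:omega}
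\end{equation}

\begin{lemma}
\label{lem:block}
Suppose that $\sum_{r'}|\Jin_{rr'}|\le M$ for all $r$. Let $\mu$ be the
Gibbs measure of one block, in arbitrary external fields, multiplied by
$e^{-\kappa|\phi|^2/2}$ with $\kappa\ge0$ and normalized. Then $\mu$
satisfies $\LS(A_\lambda,0)$, and its covariance matrix is at most $\chi$,
where
\[
A_\lambda=e^{C\lambda^{d+1}},\qquad \chi=C\lambda^{d+1}.
\]
\end{lemma}

{\em Proof.} Fix a smooth compactly supported function $\Theta$ with
$\Theta''=-1$ on $[-1,1]$. Let $W_2(\phi)=(M+C)x_0^2\,\Theta(\phi/x_0)$,
where $x_0^{2p-2}$ is a large multiple of $M$. Then $(W-W_2)''\ge M+1$ and
$|W_2|\le CM^a\le C\lambda$. Since $\|\Jin\|\le M$ and the block has at
most $\lambda^d$ sites, (iii) gives the first claim.

Let $\phi,\phi'$ be independent samples of $\mu$, and let $V=-\ln\mu$.
Integration by parts shows that the mean of
$(\phi-\phi')\cdot(\nabla V(\phi)-\nabla V(\phi'))$ is twice the number of
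sites. The external fields cancel in this expression. Moreover,
\[
(x-y)(W'(x)-W'(y))\ge c|x-y|^{2p}-C|x-y|^2\ge(M+1)|x-y|^2-CM^a .
\]
Hence the mean of $|\phi-\phi'|^2$ is at most $C\lambda^{d+1}$.
\hfill$\square$

The gap between $A_\lambda$ and $\chi$ is essential below. A block may
take an exponentially long time to relax, but its susceptibility is only
polynomial in $\lambda$.

From now on we take
\begin{equation}
\lambda=\big\lfloor(c\ln\tau)^{1/(d+1)}\big\rfloor ,
\label{eq:lambda}
\end{equation}
with $c$ so small that $A_\lambda\le\tau^{1/4}$. For $A=2A_\lambda$ and
$u=\sqrt\tau$, Lemma~\ref{lem:kernel} then has
$\theta\le e^{-c\tau^{1/4}}$.

\subsection{Upper bound}

Let $J\in\cG$ and $X=X(J)$. Let $\nu=f^2\pi$ be a probability measure, with
$f$ smooth and compactly supported. Put $y=\Jout\phi$ and
$U=\frac12\phi\cdot y$. Given the other spins, block $\alpha$ has a Gibbs
measure with the extra energy $y_\alpha\cdot\phi_\alpha$; we call its
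partition function $Q_\alpha(y_\alpha)$.

Let $\cD_\alpha$ be the $\nu$-average of the relative entropy between the
conditional laws of this block under $\nu$ and under $\pi$.
Lemma~\ref{lem:block} gives
$\sum_\alpha\cD_\alpha\le A_\lambda\pi(|\nabla f|^2)$.

The entropy of $\nu$ is at least the sum of the entropies of the blocks,
each conditioned on all the others. Writing out the relative entropies,
and noting that each cut bond appears in two blocks, we get
\[
\cD(\nu|\pi)-\sum_\alpha\cD_\alpha\le
-\beta\nu(U)+\ln Q_J-\sum_\alpha\nu\big(\ln Q_\alpha(y_\alpha)\big).
\]
Let $\pi^0$ be the Gibbs measure of $\Jin$, and let $m^0=\pi^0(\phi)$.
Jensen's inequality gives
\[
\ln Q_\alpha(y_\alpha)\ge\ln Q_\alpha(0)-\beta y_\alpha\cdot m^0_\alpha,
\qquad
\sum_\alpha\ln Q_\alpha(0)\ge\ln Q_J+\beta\pi(U).
\]
Therefore
\begin{align}
\cD(\nu|\pi)-\sum_\alpha\cD_\alpha
&\le\beta\big[\nu(m^0\cdot\Jout\phi)-\nu(U)-\pi(U)\big]\nonumber\\
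&\le C\omega(\Jout)\,\big[N+\cD(\nu|\pi)\big].
\label{eq:absorb}
\end{align}
The last step uses Eq.~(\ref{eq:holder}), and Eq.~(\ref{eq:moment}) for
$\nu$, $\pi$ and $\pi^0$.

For large $\tau$, Eq.~(\ref{eq:omega}) lets us absorb the last term into
the left side. Thus $\pi$ satisfies
$\LS(2A_\lambda,CN\lambda^{-\sigma})$. Lemmas~\ref{lem:kernel} and
\ref{lem:girsanov} and Eq.~(\ref{eq:sandwich}) now give
\begin{equation}
\ln Z_J\le\ln Z_J^*+CN\lambda^{-\sigma}\qquad\text{for every }J\in\cG .
\label{eq:upper}
\end{equation}

\subsection{Lower bound}

Fix a set $X$ that contains the wall sites and has $|X|\le CN/\lambda$. We
define two events:
\begin{itemize}
\item $\mathcal A_X$: the absolute row sums of $\Jin$ are at most $M$, and
$\Jin\in\cG$;
\item $\mathcal B_X$: every cut bond has $|J_{rr'}|\le c\lambda^{-d-1}$.
\end{itemize}
They depend on disjoint sets of bonds, so they are independent.

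\begin{lemma}
\label{lem:weak}
On $\mathcal A_X\cap\mathcal B_X$, the measure $\pi$ satisfies
$\LS(2A_\lambda,0)$.
\end{lemma}

{\em Proof.} We apply the argument of Bauerschmidt and
Bodineau~\cite{BB}, with blocks in place of single spins. Let
$\kappa=1/(3\chi)$. We choose the constant in $\mathcal B_X$ so that
$\beta\|\Jout\|\le\kappa/2$. Then $\Sigma=\kappa-\beta\Jout$ satisfies
$0<\Sigma\le1/(2\chi)$, and
\[
e^{-\beta\phi\cdot\Jout\phi/2}\propto e^{-\kappa|\phi|^2/2}
\int d\zeta\,e^{-\zeta\cdot\Sigma^{-1}\zeta/2+\zeta\cdot\phi}.
\]
So $\pi=\int\rho(d\zeta)\,\mu_\zeta$, where each $\mu_\zeta$ is a product
of block measures covered by Lemma~\ref{lem:block}. The Hessian of
$-\ln\rho$ is $\Sigma^{-1}-\mathrm{Cov}_{\mu_\zeta}\ge\chi$. Hence $\rho$
satisfies $\LS(2/\chi,0)$.

Put $g(\zeta)=\mu_\zeta(f^2)^{1/2}$ and $\nu=f^2\mu_\zeta/g^2$. Then
$\nabla g=\frac g2[\nu(\phi)-\mu_\zeta(\phi)]$. Every linear tilt of
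$\mu_\zeta$ has covariance at most $\chi$. For any vector $z$ this gives
$\ln\mu_\zeta(e^{z\cdot(\phi-\mu_\zeta(\phi))})\le\chi|z|^2/2$. By the
entropy inequality,
$|\nu(\phi)-\mu_\zeta(\phi)|^2\le2\chi\cD(\nu|\mu_\zeta)$, which means
that $|\nabla g|^2\le\frac\chi2\Ent_{\mu_\zeta}(f^2)$. Consequently
\[
\Ent_\pi(f^2)=\rho\big(\Ent_{\mu_\zeta}(f^2)\big)+\Ent_\rho(g^2)
\le2\rho\big(\Ent_{\mu_\zeta}(f^2)\big)\le2A_\lambda\pi(|\nabla f|^2).
\qquad\square
\]

On $\mathcal A_X\cap\mathcal B_X$ we have $\cN\le CN$, and the lower bound
of Lemma~\ref{lem:kernel} applies. Combining it with
Eq.~(\ref{eq:sandwich}), Lemma~\ref{lem:girsanov} and
Eq.~(\ref{eq:stable}), we find
\begin{equation}
\ln Z_J\ge\ln Z^*_J-CN\tau^{-1/4}\ge\ln Z^*_{\Jin}-CN\lambda^{-\sigma}.
\label{eq:lowercut}
\end{equation}

It remains to compare a general sample with a weakened one. If $J\in\cG$
and $X(J)=X$, then $\mathcal A_X$ holds. Equations~(\ref{eq:stable}) and
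(\ref{eq:omega}) also give
$\ln Z_J^*\le\ln Z^*_{\Jin}+CN\lambda^{-\sigma}$. Since $Z^*_{\Jin}$ does
not depend on the cut bonds,
\begin{align}
\overline{1_{\cG}\,1_{X(J)=X}\,(Z_J^*)^m}
&\le e^{CmN\lambda^{-\sigma}}\,\overline{1_{\mathcal A_X}(Z^*_{\Jin})^m}\nonumber\\
&=\frac{e^{CmN\lambda^{-\sigma}}}{\mathrm{Prob}(\mathcal B_X)}\,
\overline{1_{\mathcal A_X}1_{\mathcal B_X}(Z^*_{\Jin})^m}
\le\frac{e^{CmN\lambda^{-\sigma}}}{\mathrm{Prob}(\mathcal B_X)}\,
\overline{Z_J^m}.
\label{eq:surgery}
\end{align}
The last step uses Eq.~(\ref{eq:lowercut}), with a larger $C$.

There are at most $CN/\lambda$ cut bonds, so Eq.~(\ref{eq:disorder}) gives
$\mathrm{Prob}(\mathcal B_X)\ge e^{-CN(\ln\lambda)/\lambda}$. The number
of possible sets $X$ is at most $e^{CN(\ln\lambda)/\lambda}$. We sum
Eq.~(\ref{eq:surgery}) over $X$, and we average the $m$-th power of the
bound~(\ref{eq:upper}). Restricting the averages to $\cG$ costs at most
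$(\ln2)/(mN)$ in $G_m$ and $G_m^*$. This proves our first result.

\begin{theorem}
\label{thm:lattice}
In the lattice model, let $\tau\ge C$, $N\ge\ln\tau$ and $0<m\le1$, and
define $\lambda$ by Eq.~(\ref{eq:lambda}). For every $\tau$-slow protocol,
every $F$ as in Eq.~(\ref{eq:Z}) and every initial condition,
\begin{equation}
|G_m-G_m^*|\le C\Big[\lambda^{-\sigma}+\frac{\ln\lambda}{m\lambda}\Big].
\label{eq:main}
\end{equation}
In particular, $|G_1-G_1^*|\le C(\ln\tau)^{-\gamma}$ with
$\gamma=(1-1/p-1/b)/(d+1)$.
\end{theorem}

{\em Quartic potential with Gaussian couplings.} Here $a=b=2$, and
Eq.~(\ref{eq:omega}) gives no decay. For $1/\lambda\le m\le c$ we add to
the definition of $\cG$ the condition
\[
Y\equiv\sum_{r\in X(J)}j_r^2\le B_1mN .
\]
The $j_r$ are independent on each of $(R+1)^d$ sublattices. H\"older's
inequality over these sublattices gives
$\overline{e^{cY}}\le e^{CN/\lambda}$. For large $B_1$, the complement of
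$\cG$ therefore has probability at most $2e^{-cB_1mN}$.

We also have $\overline{Z_J^{2m}}\le e^{CmN}$ and
$\overline{Z_J^m}\ge e^{-CmN}$, and the same for $Z_J^*$. By the Schwarz
inequality, $\cG$ again carries at least half of each average. On $\cG$ we
have $\omega(\Jout)\le C\sqrt m$, and the rest of the proof is unchanged.
So Eq.~(\ref{eq:main}) holds with $\sqrt m$ in place of
$\lambda^{-\sigma}$. For $m=\lambda^{-1/2}$ the error is at most
$C\lambda^{-1/4}$, which vanishes at long times.

\subsection{Spherical model}

With infinite-range couplings there are no blocks. Their role is taken by
a degenerate lowest eigenvalue.

\begin{lemma}
\label{lem:sphere}
Suppose that $H$ is the restriction to the sphere of a smooth convex
function that does not depend on the component of $\phi$ in a subspace of
dimension $k\ge3$. Then $\pi$ satisfies $\LS(6N/(k-2),0)$ at every
temperature.
\end{lemma}

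{\em Proof.} Write $\phi=(\sqrt{N-|v|^2}\,\hat n,\,v)$, where $\hat n$ is a
unit vector in the subspace. Under $\pi$, the variables $\hat n$ and $v$
are independent, and $\hat n$ is uniform. The law $\mu$ of $v$ has density
proportional to $e^{-\Psi}$, with
\[
\Psi(v)=\beta H(v)-\frac{k-2}2\ln(N-|v|^2).
\]
The metric of the sphere is $(N-|v|^2)\,d\hat n^2+|dv|_v^2$, where
$|z|_v^2=|z|^2+(v\cdot z)^2/(N-|v|^2)$.

The uniform law of $\hat n$ satisfies $\LS(2/(k-2),0)$ on the unit
sphere~\cite{BGL}. In the present metric its constant is therefore at most
$2N/(k-2)$. By tensorization, it remains to treat $\mu$ with the metric
$|\cdot|_v$.

Let $s=N-|v|^2$ and $s'=N-|v+z|^2$, both in $(0,N]$. Put
\[
I=\frac{s'}s-1-\ln\frac{s'}s\ \ge\ \frac{(s-s')^2}{2sN}.
\]
By convexity of $H$,
\[
\Gamma(v,z)\equiv\Psi(v+z)-\Psi(v)-z\cdot\nabla\Psi(v)
\ge\frac{k-2}2\Big[I+\frac{|z|^2}s\Big].
\]
Since $2v\cdot z=s-s'-|z|^2$ and $|z|^2\le4N$, we have
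$(v\cdot z)^2/s\le NI+2N|z|^2/s$. Hence $|z|_v^2\le3N[I+|z|^2/s]$, and
\begin{equation}
\Gamma(v,z)\ge\frac{k-2}{6N}\,|z|_v^2 .
\label{eq:bregman}
\end{equation}

We conclude with the transport argument of
Cordero-Erausquin~\cite{Cordero}. Let $\mu(f^2)=1$, with $f$ smooth and
compactly supported in the ball $|v|^2<N$. Such functions suffice, because
the set $|v|^2=N$ has codimension $k>2$ in the sphere. Let
$v\mapsto v+z(v)$ be the Brenier map from $f^2\mu$ to $\mu$. The
Monge-Amp\`ere equation and $\ln\det(1+\nabla z)\le\mathrm{div}\,z$ give
\[
\ln f^2\le\Psi(v)-\Psi(v+z)+\mathrm{div}\,z .
\]
The pointwise divergence of the gradient of a convex function is at most
its distributional divergence. We may therefore integrate by parts:
\[
\Ent_\mu(f^2)\le\int\big[-z\cdot\nabla\ln f^2-\Gamma(v,z)\big]f^2\,d\mu .
\]
Inserting Eq.~(\ref{eq:bregman}) and maximizing over $z$ bounds the right
side by $\frac{6N}{k-2}\int|\nabla f|^2d\mu$, with the gradient measured in
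the metric $|\cdot|_v$. \hfill$\square$

Now let $\kappa=\tau^{-3/10}$, and let $e_0$ be the lowest eigenvalue of
$J$. We assume that
\begin{equation}
\text{$J$ has at least $\max(6,\,c_0\kappa^{3/2}N)$ eigenvalues in }[e_0,e_0+\kappa].
\label{eq:edge}
\end{equation}
Define $J'$ by raising all of these eigenvalues to $e_0+\kappa$. On the
sphere we may subtract $e_0+\kappa$ from $J'$ without changing the model.
The Hamiltonian is then convex. It does not depend on the directions of
the lowest eigenspace that are orthogonal to $h(t_i)$.

Lemma~\ref{lem:sphere} therefore gives $\LS(A,0)$ with
$A\le C\kappa^{-3/2}$. For $u=\sqrt\tau$, Lemma~\ref{lem:kernel} has
$\theta\le e^{-c\tau^{1/20}}$. The drifts differ by at most
$C\kappa\sqrt N$, so Lemma~\ref{lem:girsanov} applies with
$\epsilon=C\kappa\sqrt u=C\tau^{-1/20}$. Finally
$|\ln Z^*_{J'}-\ln Z_J^*|\le C\kappa N$, because the two Hamiltonians
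differ by at most $\kappa N/2$. Equation~(\ref{eq:sandwich}) gives our
second result.

\begin{theorem}
\label{thm:sphere}
In the spherical model, let $\tau\ge C$ and assume
Eq.~(\ref{eq:edge}). For every $\tau$-slow protocol, every $F$ as in
Eq.~(\ref{eq:Z}) and every initial condition,
\begin{equation}
\frac1N\,|\ln Z_J-\ln Z_J^*|\le C\tau^{-1/20}.
\end{equation}
\end{theorem}

For the SK matrix, the extreme eigenvalues tend to $\pm2$ and the spectral
density tends to the semicircle. So for each $\tau$ the hypotheses hold
almost surely for all large $N$, with a universal $c_0$. They also hold for
the spherical nearest-neighbor ferromagnet in $d\le3$.

\section{Reparametrization Symmetry}
\label{sec:rpg}

We can now evaluate the effect of a change of clock. Fix observation times
$t_i$, a function $F$, and a bounded Lipschitz field $h(t)$. Let $s$ be a
continuously differentiable bijection of $[0,\infty)$ with $\dot s>0$. As
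in Ref.~\cite{Castillo}, it acts on the sources by
\begin{equation}
\tilde\ell(t)=\dot s(t)\,\ell(s(t)),\qquad \tilde h(t)=h(s(t)).
\end{equation}
An impulse at $t_i$ thus moves to $s^{-1}(t_i)$ and keeps its weight. For
general $F$ we move the observation times in the same way.

The RG transformation stretches all times by a factor $\Lambda$. After the
stretching, both the original and the transformed protocols are
$c\Lambda$-slow, where the constants may now depend on $s$ and on the
protocol. Since $\tilde h(s^{-1}(t_i))=h(t_i)$, the two protocols have
{\em the same} static functional. Theorems~\ref{thm:lattice} and
\ref{thm:sphere} therefore give, for the lattice and spherical models
respectively,
\begin{equation}
|\tilde G_1-G_1|\le C(\ln\Lambda)^{-\gamma},\qquad
\frac1N\,|\ln\tilde Z_J-\ln Z_J|\le C\Lambda^{-1/20}.
\label{eq:invariance}
\end{equation}
The flow converges to the fixed point~(\ref{eq:Zstar}), and the fixed
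point is invariant. The theorems do not restrict the ratios of the time
intervals. They therefore also compare protocols on widely different time
scales, such as $t_2=2t_1$ and $t_2=e^{t_1}$.

On the lattice the clock may depend on position. Divide the sites into $K$
sets $\Omega_1,\dots,\Omega_K$. Let $\delta$ be the fraction of sites that
lie within distance $R$ of a different set. Suppose that $F=\sum_kF_k$,
where $F_k$ involves only the spins of $\Omega_k$ and obeys the bound in
Eq.~(\ref{eq:Z}) with the sum restricted to $\Omega_k$. We transform the
sources in $\Omega_k$ with their own function $s_k$.

The new protocol has at most $nK$ distinct observation times, and it is
$c\Lambda$-slow after stretching. So Theorem~\ref{thm:lattice} applies to
it. In both static functionals we now restrict to $\cG$ and delete the
bonds between different sets. As in Eq.~(\ref{eq:omega}), the deleted
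bonds have $\omega\le C\delta^\sigma$, and Eq.~(\ref{eq:stable}) bounds
the resulting change.

After the deletion, each static functional is a product over $k$. The
$k$-th factor involves only $F_k$ and the fields $h_r(t_i)$ for
$r\in\Omega_k$, so it is the same for the two protocols. We conclude that
\begin{equation}
|\tilde G_1-G_1|\le C\big[(\ln\Lambda)^{-\gamma}+\delta^\sigma\big],
\label{eq:local}
\end{equation}
where $C$ also depends on $K$. If the clocks are constant on cubes of side
$L_0$, then $\delta\le C/L_0$. The cost of a local reparametrization thus
vanishes at long times and long wavelengths.

\section{Physical consequences of the symmetry}
\label{sec:cons}

The theorems give probabilities of entire histories. Let $\mathcal E$ be
any measurable set of $n$-tuples of configurations. Take $F=0$ on
$\mathcal E$ and $F=-N$ outside it. Suppose that $\mathcal E$ has
probability at least $1/2$ in one $\tau$-slow protocol. Then, in every
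other $\tau$-slow protocol with the same fields $h(t_i)$,
\begin{equation}
\mathrm{Prob}(\mathcal E)\ge\tfrac12e^{-2N\varepsilon(\tau)}-e^{-N}.
\label{eq:prob}
\end{equation}
Here $\varepsilon(\tau)\to0$ is the error bound of
Theorem~\ref{thm:lattice} with $m=1$, or of Theorem~\ref{thm:sphere}. On
the lattice the probability includes the disorder. A pattern of overlaps
that is typical for one clock can therefore appear on any other slow clock,
at a cost per spin that tends to zero.

In a constant field the measure in Eq.~(\ref{eq:Zstar}) is also invariant
under permutations of the replicas. So Eq.~(\ref{eq:prob}) remains true
when the $n$ configurations in $\mathcal E$ are reordered. This includes
histories in which the system seems to grow younger, and histories in which
a correlation decays and then recovers. At order $N$ these are as soft as
the reparametrized ones. The proposal that reparametrizations dominate the
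fluctuations~\cite{CKCC,CCCIK} must therefore be decided by the corrections
to the fixed point, and not by its symmetry alone.

An invariant functional is compatible with correlations that are not
invariant. Take a constant field, $n=2$ and $F=g\,\phi^1\cdot\phi^2$. Let
$q$ be any limiting value of the averaged correlation
$N^{-1}\overline{\langle\phi(t)\cdot\phi(t_w)\rangle}$, with $N\to\infty$
taken first and then $t_w,\,t-t_w\to\infty$. Jensen's inequality and
Theorem~\ref{thm:lattice} give
\[
\limsup_{N\to\infty}G_1^*(g)\ge gq ,
\]
with equality at $g=0$. If the system ages, in the sense that two
different values of $q$ occur, the fixed point must have a kink at zero
source. The long-time limit then does not commute with differentiation in
the sources. This gives a precise meaning to the spontaneous breaking of
the symmetry.

Finally, we compare with the earlier calculations. Our results confirm the
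invariance obtained in Ref.~\cite{Castillo}, but the limit is a different
functional. The fixed-point action found there contains no temperature,
whereas Eq.~(\ref{eq:Zstar}) depends on $T$ even for uncoupled spins. We
also find the full symmetry in the spherical SK model, which is known to
age~\cite{CD} and which belongs to the class where Ref.~\cite{CCY} found
only scale invariance. The two statements concern different objects.
Reference~\cite{CCY} examines the equations and the action for the slow
fields. Theorem~\ref{thm:sphere} concerns the limit of $N^{-1}\ln Z_J$,
and leaves open the symmetry of the terms that vanish in that limit.

\section{Summary}
\label{sec:summary}

We have proved that the long-time generating functional per spin equals
that of independent equilibrium replicas. This holds for disorder-averaged
finite-range soft-spin glasses in any dimension, and for typical samples of
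the spherical SK model. The proofs use no assumption about scaling
exponents, the number of pure states, or the form of the aging solution.
They give invariance under global time reparametrizations with explicit
error bounds, and on the lattice they give invariance under slowly varying
local ones.

Several cases remain open. The source $\ell$ acts at finitely many times,
and we have not treated sources spread over a long interval. On the
lattice, the upper bound holds sample by sample, but the lower bound needs
a disorder moment $m>0$, although $m$ may tend to zero with time. For the
quartic potential with untruncated Gaussian couplings, we obtain
convergence only in that small-$m$ regime. Infinite-range models with an
on-site potential or with multi-spin interactions are not covered. The
rates are not claimed to be optimal. Finding the leading correction to the
fixed point would show which of the soft histories actually shape
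dynamical heterogeneities.

\begin{thebibliography}{99}

\bibitem{SZ} H. Sompolinsky and A. Zippelius, Phys. Rev. B {\bf 25}, 6860 (1982).

\bibitem{CK} L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. {\bf 71}, 173 (1993); J. Phys. A {\bf 27}, 5749 (1994).

\bibitem{Ediger} M. D. Ediger, Annu. Rev. Phys. Chem. {\bf 51}, 99 (2000).

\bibitem{CKCC} C. Chamon, M. P. Kennett, H. E. Castillo, and L. F. Cugliandolo, Phys. Rev. Lett. {\bf 89}, 217201 (2002).

\bibitem{CCCIK} H. E. Castillo, C. Chamon, L. F. Cugliandolo, J. L. Iguain, and M. P. Kennett, Phys. Rev. B {\bf 68}, 134442 (2003).

\bibitem{Castillo} H. E. Castillo, {\em Time reparametrization symmetry in spin glass models}, arXiv:0801.0014.

\bibitem{MC} G. A. Mavimbela and H. E. Castillo, {\em Time reparametrization invariance in arbitrary range p-spin models: symmetric versus non-symmetric dynamics}, arXiv:1011.2225.

\bibitem{CCY} C. Chamon, L. F. Cugliandolo, and H. Yoshino, J. Stat. Mech. P01006 (2006), arXiv:cond-mat/0506297.

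\bibitem{GBKW} F. Ghimenti, L. Berthier, J. Kurchan, and F. van Wijland, {\em Clever algorithms for glasses work by time reparametrization}, arXiv:2409.17121.

\bibitem{FP} S. Franz and G. Parisi, J. Phys. I (France) {\bf 5}, 1401 (1995).

\bibitem{FMPP} S. Franz, M. M\'ezard, G. Parisi, and L. Peliti, Phys. Rev. Lett. {\bf 81}, 1758 (1998).

\bibitem{FPRR} S. Franz, G. Parisi, F. Ricci-Tersenghi, and T. Rizzo, {\em Field theory of fluctuations in glasses}, arXiv:1109.4759.

\bibitem{LRU} T. Louis-Sarrola, V. Ros, and P. Urbani, {\em Dynamical paths in high-dimensional landscapes via optimal control theory}, arXiv:2611.36284.

\bibitem{RSP} M. Randeria, J. P. Sethna, and R. G. Palmer, Phys. Rev. Lett. {\bf 54}, 1321 (1985).

\bibitem{Holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014), Chaps. 5 and 6.

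\bibitem{Gross} L. Gross, Amer. J. Math. {\bf 97}, 1061 (1975).

\bibitem{Borell} C. Borell, Math. Z. {\bf 180}, 225 (1982); E. Mossel, K. Oleszkiewicz, and A. Sen, Geom. Funct. Anal. {\bf 23}, 1062 (2013).

\bibitem{DS} E. B. Davies and B. Simon, J. Funct. Anal. {\bf 59}, 335 (1984).

\bibitem{Wang} F.-Y. Wang, Probab. Theory Relat. Fields {\bf 109}, 417 (1997).

\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. {\bf 276}, 2582 (2019), arXiv:1712.03676.

\bibitem{Cordero} D. Cordero-Erausquin, Arch. Ration. Mech. Anal. {\bf 161}, 257 (2002).

\bibitem{CD} L. F. Cugliandolo and D. S. Dean, J. Phys. A {\bf 28}, 4213 (1995).

\end{thebibliography}

\end{document}
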